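\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremRWRE}{Theorem RWRE}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem*{assumptionA}{Assumption A}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Transient RWRE with cookies: a short proof]{A short proof of
Bauernschubert's criteria for transient random walk in a random environment
with cookies of maximal strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A left-transient random walk in a random environment on $\Z$ is perturbed by
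i.i.d.\ piles of cookies, each cookie forcing one step to the right. We give a
short, self-contained proof of Bauernschubert's recurrence and transience
criteria for this walk. A bounded martingale identifies an escape probability
as the reciprocal of an explicit series, and one-step estimates show when the
series converges or diverges. No branching process is needed, and the
hypothesis $\EE[p_0^{-1}]<\infty$ of the original theorem is removed.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{environment} is a sequence $\omega=(p_x,M_x)_{x\in\Z}$ with
$p_x\in(0,1)$ and $M_x\in\N_0$. We think of $M_x$ as the number of cookies
initially placed at $x$. For a nearest-neighbour path $(S_t)_{t\ge0}$ let
\[
 M_x(t):=\bigl(M_x-\#\{s<t: S_s=x\}\bigr)_+
\]
count the cookies that remain at $x$ at time $t$, and call $x$ \emph{empty} if
there are none. Write $\F_t$ for the $\sigma$-field generated by
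$S_0,\dots,S_t$. Under the \emph{quenched} law $P_{z,\omega}$ the path starts
at $z$ and
\[
 P_{z,\omega}[S_{t+1}=S_t+1\mid\F_t]=
 \begin{cases}
  1 &\text{if } M_{S_t}(t)>0,\\
  p_{S_t} &\text{if } M_{S_t}(t)=0.
 \end{cases}
\]
The environment is drawn from a law $\PP$ with expectation $\EE$, and
$P_z[\cdot]:=\EE[P_{z,\omega}[\cdot]]$ is the \emph{annealed} law. Put
$\rho_x:=(1-p_x)/p_x$. The following is in force throughout the paper.

\begin{assumptionA}\leavevmode
\begin{itemize}
\item[A.1] The sequences $(p_x)_{x\in\Z}$ and $(M_x)_{x\in\Z}$ are i.i.d.\ and
independent of each other.
\item[A.2] $\EE[|\log\rho_0|]<\infty$ and $\lambda:=\EE[\log\rho_0]>0$.
\item[A.3] $\PP[M_0=0]>0$.
\end{itemize}
\end{assumptionA}

Without cookies the process is a random walk in a random environment (RWRE),
and A.2 determines its direction \cite[Theorem (1.7)]{Solomon}.

\begin{theoremRWRE}[Solomon 1975]
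If A.1 and A.2 hold and $M_0=0$ a.s., then $S_t\to-\infty$ $P_0$-a.s.
\end{theoremRWRE}

Walks perturbed by cookies, or excited random walks, were introduced in
\cite{BW} and \cite{Zerner05}; see \cite{KZ} for a survey. In the present model
the cookies push against the drift of the RWRE. Bauernschubert
\cite[Theorem 1.1]{Bau} showed that the outcome is governed by the tail of
$\log M_0$. Set
\[
 c_*:=\liminf_{s\to\infty}s\,\PP[\log M_0>s],\qquad
 c^*:=\limsup_{s\to\infty}s\,\PP[\log M_0>s].
\]
Her theorem is the following one, with the additional hypothesis
$\EE[p_0^{-1}]<\infty$.

\begin{theorem}\label{thm}
Suppose that Assumption A is satisfied.
\begin{itemize}
\item[(i)] If $\EE[(\log M_0)_+]<\infty$, then $S_t\to-\infty$ $P_0$-a.s.
\item[(ii)] If $\EE[(\log M_0)_+]=\infty$ and $c^*<\lambda$, then $S_t=0$
infinitely often $P_0$-a.s.
\item[(iii)] If $c_*>\lambda$, then $S_t\to+\infty$ $P_0$-a.s.
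\end{itemize}
\end{theorem}

The proof in \cite{Bau} encodes excursions to the right by a branching process
in a random environment with immigration. Its hardest part is the transience
of that process. There a random difference equation is bounded from below with
the help of a large deviation estimate, and is then coupled to the branching
process by a second moment argument. Both steps use $\EE[p_0^{-1}]<\infty$.
Zerner \cite{Zerner18} later compared such branching processes with
autoregressive and max-autoregressive processes. He obtained a necessary and
sufficient series criterion and applied it to the walk, under boundedness
conditions on the environment and a regularity condition on the tail.
Alsmeyer, Buraczewski and Iksanov \cite{ABI} established the thresholds
$c^*<\lambda$ and $c_*>\lambda$ for random difference equations without extra
moments, by a reduction along ladder epochs to a theorem of Kellerer.

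We work with the walk itself, and two observations replace the comparisons and
couplings just described. First, a hitting probability of the RWRE, multiplied
by one factor for each remaining cookie, is a martingale. This gives an exact
formula $1/\sum_n u_n$ for an escape probability. Second, if $c_*>\lambda$,
then a one-step inequality for the function $A+\log r$ bounds $\sum_n u_n$ by
a telescoping sum. Apart from Theorem RWRE, which serves only in the
cookie-free case, we use nothing beyond the law of large numbers, the
Borel--Cantelli lemmas and basic martingale theory.

Several ingredients come from earlier work. The martingale is a multiplicative
counterpart of the martingale ``position minus consumed drift'' in
\cite{Zerner05}, and the telescoping is Foster's drift argument \cite{Foster}.
Although we do not use this, $u_n$ is the $n$-step return probability to $0$ of
the branching process in \cite{Bau}, and equation \eqref{eq:renewal} below
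corresponds to its first-return decomposition. Recurrence criteria given by a
series of products go back to Kesten and Kellerer; see the introduction of
\cite{Zerner18}. The ratio test in Proposition~\ref{prop:series}(i), the use of
L\'evy's 0-1 law in Lemma~\ref{lem:right}(ii) and the argument of
Section~\ref{sec:left} are shortened forms of steps in \cite{Bau}.

Section~\ref{sec:series} introduces and estimates the series.
Section~\ref{sec:right} relates it to the behaviour of the walk on the positive
integers, and Section~\ref{sec:left} treats the negative integers.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm} and an example.

\section{Convergence and divergence of a series of random products}
\label{sec:series}

Empty products and $0^0$ are equal to $1$. For integers $a<b$ let
\[
 R(a,b):=\sum_{y=a}^{b-1}\rho_{a+1}\cdots\rho_y,\qquad
 w(a,b):=1-\frac1{R(a,b)}.
\]
The function $R(a,\cdot)$, extended by $R(a,a):=0$, is harmonic to the right of
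$a$ for the walk without cookies, and $R(a,a+1)=1$. Hence $w(a,b)$ is the
quenched probability that this walk, started at $a+1$, hits $a$ before $b$.

The variables $R_j:=R(-j,0)$, $j\ge1$, satisfy $R_1=1$ and
\begin{equation}\label{eq:rec}
 R_{j+1}=1+\rho_{-j}R_j
 =\rho_{-1}\cdots\rho_{-j}\sum_{i=0}^{j}(\rho_{-1}\cdots\rho_{-i})^{-1}.
\end{equation}
By the law of large numbers the last sum has a finite positive limit, and
\begin{equation}\label{eq:lln}
 j^{-1}\log R_j\to\lambda\qquad\PP\text{-a.s.}
\end{equation}
For $r\ge1$ and $n\ge0$ define
\[
 \varphi(r):=\EE\bigl[(1-1/r)^{M_0}\bigr],\qquad
 \Pi_n:=\prod_{j=1}^n\varphi(R_j),\qquad
 u_n:=\EE[\Pi_n],\qquad U:=\sum_{n\ge0}u_n .
\]
The function $\varphi$ is nondecreasing, and it is strictly positive by A.3.

\begin{proposition}\label{prop:series}\leavevmode
\begin{itemize}
\item[(i)] If $c^*<\lambda$, then $U=\infty$.
\item[(ii)] If $c_*>\lambda$, then $U<\infty$.
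\end{itemize}
\end{proposition}

\begin{proof}
The bounds $1-m/r\le(1-1/r)^m\le e^{-m/r}$, $m\in\N_0$, give for $s>0$
\[
 (1-e^{-s})\,\PP[M_0>se^s]\le1-\varphi(e^s)\le\PP[M_0>s^{-2}e^s]+s^{-2}.
\]
The logarithms of both thresholds are asymptotic to $s$. Multiplying by $s$,
we find
\begin{equation}\label{eq:tail}
 c_*\le\liminf_{r\to\infty}\,(1-\varphi(r))\log r
 \le\limsup_{r\to\infty}\,(1-\varphi(r))\log r\le c^*.
\end{equation}

(i) By \eqref{eq:lln} and \eqref{eq:tail}, a.s.\ $\varphi(R_n)\ge1-1/n$ for all
large $n$. So the positive sequence $(n\Pi_n)_{n\ge1}$ is eventually
nondecreasing, and $\sum_n\Pi_n=\infty$ a.s. Taking expectations gives
$U=\infty$.

(ii) By A.2, the function $\ell(r):=\EE[\log(\rho_0+1/r)]$ is finite and
decreases to $\lambda>0$ as $r\to\infty$. By \eqref{eq:tail} there are
therefore $\delta>0$ and $r_0>1$ such that
$(1-\varphi(r))\log r\ge\ell(r)+\delta$ for $r\ge r_0$. In particular
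$\varphi(r_0)<1$. Put
\[
 A:=\frac{\ell(1)+\delta}{1-\varphi(r_0)},\qquad f(r):=A+\log r .
\]
Then $(1-\varphi(r))f(r)\ge\ell(r)+\delta$ for all $r\ge1$, the range
$r\le r_0$ being covered by the choice of $A$. Consequently
\[
 \varphi(r)\,\EE[f(1+\rho_0r)]=\varphi(r)\bigl(f(r)+\ell(r)\bigr)
 \le\varphi(r)f(r)+\ell(r)\le f(r)-\delta .
\]
Since $\rho_{-n}$ is independent of $(R_1,\dots,R_n)$, this and
\eqref{eq:rec} yield
\[
 0\le\EE[\Pi_nf(R_{n+1})]\le\EE[\Pi_{n-1}f(R_n)]-\delta u_{n-1},\qquad n\ge1.
\]
Summing over $n$ gives $\delta U\le f(1)<\infty$.
\end{proof}

\section{The walk on the positive integers}\label{sec:right}

Let $T_k:=\inf\{t\ge0:S_t=k\}$. Under $P_{z,\omega}$ the position and the
remaining environment together form a Markov chain. We record two facts, valid
for every $\omega$.
\begin{itemize}
\item[(F1)] A site from which the walk has stepped to the left is empty.
\item[(F2)] Almost surely, either $S_t\to+\infty$, or $S_t\to-\infty$, or every
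site is visited infinitely often.
\end{itemize}
The first is immediate from the definition. For the second, a site $x$ that is
visited infinitely often becomes empty. As $0<p_x<1$, both of its neighbours
are then a.s.\ visited infinitely often too.

Start the walk at $0$ and let
\[
 \sigma:=\inf\{t\ge0: S_t=0,\ M_0(t)=0\}
\]
be the first time at which it stands at the origin and finds no cookie there.
Up to time $\sigma$ the walk is nonnegative. By (F2), $S_t\to+\infty$ a.s.\ on
$\{\sigma=\infty\}$.

\begin{proposition}\label{prop:escape}
$P_0[\sigma=\infty]=1/U$, where $1/\infty:=0$.
\end{proposition}

\begin{proof}
Let $K:=1+\sup_{t\le\sigma}S_t$, so that $\{K=\infty\}=\{\sigma=\infty\}$ a.s.
Fix $n\ge1$ and $\omega$. For $0\le y\le n$ put
\[
 h(y):=\prod_{x=0}^{y-1}w(x,n),\qquad
 W(y):=\prod_{x=y}^{n-1}w(x,n)^{M_x}.
\]
By the strong Markov property, $h(y)$ is the probability that the walk without
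cookies, started at $y$, hits $0$ before $n$. Thus $h(0)=1$, $h(n)=0$ and
$h(y)=p_yh(y+1)+(1-p_y)h(y-1)$ for $0<y<n$. The time $\tau:=\sigma\wedge T_n$
is a.s.\ finite by (F2). We claim that
\[
 Y_t:=h(S_t)\prod_{x=0}^{n-1}w(x,n)^{M_x(t)}\in[0,1],
\]
stopped at $\tau$, is a $P_{0,\omega}$-martingale. Let $t<\tau$ and $S_t=y$. If
there is a cookie at $y$, the next step moves one factor $w(y,n)$ from the
product into $h$, so $Y_{t+1}=Y_t$. If there is none, then $0<y<n$, the product
does not change, and $h$ is harmonic at $y$. This proves the claim.

We have $Y_0=W(0)$. If $K>n$, then $\tau=T_n$ and $Y_\tau=0$. If $K=k\le n$,
then $\tau=\sigma$. At that time the sites $0,\dots,k-1$ are empty, by (F1) and
the definition of $\sigma$, and all other piles are intact. So $Y_\tau=W(k)$.
Optional stopping gives
\[
 W(0)=\sum_{k=1}^nP_{0,\omega}[K=k]\;W(k).
\]
Here $P_{0,\omega}[K=k]$ depends only on the environment in $[0,k)$ and $W(k)$
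only on the environment in $[k,n)$, so the two are independent. Shifting by
$-n$ and integrating out the cookies first shows that $\EE[W(k)]=u_{n-k}$ for
$0\le k\le n$. Therefore
\begin{equation}\label{eq:renewal}
 u_n=\sum_{k=1}^nP_0[K=k]\,u_{n-k},\qquad n\ge1.
\end{equation}
Since $u_0=1$, it follows that
$1-\sum_{k\ge1}P_0[K=k]s^k=1/\sum_{n\ge0}u_ns^n$ for $0<s<1$. Now let
$s\uparrow1$.
\end{proof}

The formula has the following consequences for the whole path.

\begin{lemma}\label{lem:right}\leavevmode
\begin{itemize}
\item[(i)] If $U=\infty$, then $\inf_tS_t=-\infty$ $P_0$-a.s.
\item[(ii)] If $U<\infty$, then $S_t\to+\infty$ $P_0$-a.s.\ on
$\{\sup_tS_t=\infty\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Theorem RWRE we may assume that $\PP[M_0>0]>0$. Since
\[
 0=P_0[\sigma=\infty]\ge\PP[M_0>0]\,P_1[T_0=\infty],
\]
shift invariance shows that
$G:=\{\omega:P_{x,\omega}[T_{x-1}<\infty]=1\text{ for all }x\in\Z\}$ has full
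measure. For finite $I\subset\Z$ let $\omega^I$ be $\omega$ with the piles in
$I$ removed. By A.1 and A.3 its law is
$\PP[\,\cdot\mid M_x=0\text{ for all }x\in I]$. Hence, for $\PP$-a.e.\
$\omega$, all of the countably many $\omega^I$ belong to $G$. Fix such an
$\omega$ and $j\ge0$. If $T_{-j}<\infty$, then by (F1) the environment
remaining at time $T_{-j}$ is $\omega^I$ with $I=\{S_t:t<T_{-j}\}$. By the
strong Markov property $T_{-j-1}$ is then a.s.\ finite as well, and induction
on $j$ proves (i).

(ii) Let $n\ge1$. The path up to time $T_n$ uses only the environment to the
left of $n$. Given this path, the environment in $[n,\infty)$ is thus intact
and has its original law under $P_0$. As $P_{0,\omega}[\sigma=\infty]$ depends
only on the environment in $[0,\infty)$, shift invariance gives
\[
 P_0[S_t\to+\infty\mid\F_{T_n}]\ge P_0[\sigma=\infty]=1/U>0
 \qquad\text{on }\{T_n<\infty\}.
\]
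On $\{\sup_tS_t=\infty\}$ this holds for all $n$, while by L\'evy's 0-1 law the
left-hand side converges a.s.\ to the indicator of $\{S_t\to+\infty\}$.
\end{proof}

\section{The walk on the negative integers}\label{sec:left}

At each new minimum the walk meets an intact pile, which may send it back to
the origin. The logarithmic moment decides whether this happens infinitely
often.

\begin{proposition}\label{prop:left}
On $\{\inf_tS_t=-\infty\}$ the following holds $P_0$-a.s.
\begin{itemize}
\item[(i)] If $\EE[(\log M_0)_+]<\infty$, then $S_t\to-\infty$.
\item[(ii)] If $\EE[(\log M_0)_+]=\infty$, then $S_t=0$ infinitely often.
\end{itemize}
\end{proposition}

\begin{proof}
For $j\ge1$ let $B_j\in\F_{T_{-j-1}}$ be the event that $S_t=0$ for some $t$
with $T_{-j}<t<T_{-j-1}$. At time $T_{-j}$ the sites $-j+1,\dots,0$ are empty
by (F1). For $B_j$ to fail, the walk must return to $-j$ without hitting $0$
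after each of its $M_{-j}$ forced steps, and must then reach $-j-1$ before $0$.
So on $\{T_{-j}<\infty\}$,
\[
 P_{0,\omega}[B_j\mid\F_{T_{-j}}]=b_j:=
 1-\Bigl(1-\frac1{R_j}\Bigr)^{M_{-j}}\Bigl(1-\frac1{R_{j+1}}\Bigr).
\]
By the conditional Borel--Cantelli lemma, infinitely many $B_j$ occur a.s.\
exactly when the sum of these conditional probabilities diverges. Hence, a.s.\
on $\{\inf_tS_t=-\infty\}$, the origin is visited infinitely often if
$\sum_jb_j=\infty$. If $\sum_jb_j<\infty$, it is visited finitely often, and
then $S_t\to-\infty$ by (F2). Now
\[
 1-e^{-M_{-j}/R_j}\le b_j\le\frac{M_{-j}}{R_j}+\frac1{R_{j+1}} .
\]
By the ordinary Borel--Cantelli lemmas, $\limsup_jj^{-1}(\log M_{-j})_+$ is
a.s.\ equal to $0$ in case (i) and to $\infty$ in case (ii). In view of
\eqref{eq:lln}, $b_j$ decays exponentially in case (i), and $\limsup_jb_j=1$
in case (ii).
\end{proof}

\section{Recurrence and transience of the excited walk}\label{sec:proof}

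\begin{proof}[Proof of Theorem~\ref{thm}]
If $\EE[(\log M_0)_+]<\infty$, then
$s\,\PP[\log M_0>s]\le\EE[\log M_0;\,\log M_0>s]\to0$, so $c^*=0$. Thus
$c^*<\lambda$ in both (i) and (ii). Proposition~\ref{prop:series}(i) and
Lemma~\ref{lem:right}(i) give $\inf_tS_t=-\infty$ a.s., and both statements
follow from Proposition~\ref{prop:left}.

In (iii), $c_*>0$ implies
$\EE[(\log M_0)_+]=\int_0^\infty\PP[\log M_0>s]\,ds=\infty$.
Proposition~\ref{prop:left}(ii) excludes $S_t\to-\infty$, so
$\sup_tS_t=\infty$ a.s.\ by (F2). Proposition~\ref{prop:series}(ii) and
Lemma~\ref{lem:right}(ii) now give $S_t\to+\infty$ a.s.
\end{proof}

\begin{remark}
The same proof classifies the walk in terms of $U$ for every law satisfying
Assumption A, also when $c_*\le\lambda\le c^*$. The case
$\EE[(\log M_0)_+]<\infty$ is Theorem~\ref{thm}(i). If this moment is infinite,
then a.s.\ the walk visits every site infinitely often when $U=\infty$, and
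tends to $+\infty$ when $U<\infty$.
\end{remark}

We close with a variant of the final example of \cite{Bau} in which the moment
hypothesis of that paper fails.

\begin{example}
Let $\PP[\rho_0>r]=1/r$ for $r\ge1$, so that $\lambda=1$ and
$\EE[p_0^{-1}]=\infty$. For $\alpha,\beta>0$ let
$\PP[M_0\ge k]=(1+\beta\log(k+1))^{-\alpha}$, $k\in\N_0$. Then
$\PP[\log M_0>s]\sim(\beta s)^{-\alpha}$. By Theorem~\ref{thm} the walk tends
to $-\infty$ if $\alpha>1$ and to $+\infty$ if $\alpha<1$. For $\alpha=1$ it is
recurrent if $\beta>1$ and tends to $+\infty$ if $\beta<1$.
\end{example}

\end{document}
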